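# Quantum correlations in mutually unbiased bases beyond X states: entanglement bounds and non-Markovian dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric measure $Q^s$ of Wu et al. and the local available quantum correlations (LAQC) of Mundarain and Ladrón de Guevara quantify the correlation left in local bases that are unbiased to an optimal pair. Albrecht and Bellorin recently evaluated $Q^s$ for 2-qubit X states, found that LAQC bounds it from above, and located the sudden death of both measures at the zeros of the dephasing function $\Lambda(t)$. Here we remove the restriction to X states. For every 2-qubit state, we show that the largest value allowed by the definition of LAQC equals the maximal classical correlation, which extends the hierarchy. We also prove that the correlation in the complement of any pair of local bases is at least $(1-\mathcal C)\ln(1-\mathcal C)-(2-\mathcal C)\ln(1-\mathcal C/2)$, where $\mathcal C$ is the concurrence, and that this bound is attained for every $\mathcal C$. Under dephasing, $Q^s$ vanishes exactly at the zeros of $\Lambda$ for all initial states outside an explicit set of separable states of measure zero. Inside that set, even Markovian noise can cause death and revival. For every state with correlated populations, we find the exact coefficient of the $\Lambda^4$ law obeyed by $Q^s$ near its death. We apply these results to random telegraph and modified Ornstein–Uhlenbeck noise, and extend the death criterion to almost all states of two qudits.

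## I. Introduction

Noise from the environment degrades the correlations on which quantum information tasks rely. If the environment has memory, a correlation can disappear at a finite time and return later. Dephasing by random telegraph noise (RTN) is a standard model of this behavior, while modified Ornstein–Uhlenbeck noise (MOUN) has memory but produces no revivals [1, 2].

Entanglement can be followed through such an evolution for any 2-qubit state, because the concurrence $\mathcal C$ has a closed form [3]. Most other quantum correlations involve an optimization over measurements. They are therefore usually studied on X states, whose density matrix is supported on the diagonal and the antidiagonal. These states have measure zero in the 15-dimensional state space.

Two such measures are defined through mutually unbiased bases (MUBs): the symmetric measure $Q^s$ [4] and LAQC [5]. States with maximally mixed marginals were treated in Refs. [4, 6]. For X states, Girolami et al. gave an expression for the maximal classical correlation [7], and LAQC was studied in Refs. [8, 9]. The work closest to ours is that of Albrecht and Bellorin [10]. For X states, they give an expression for $Q^s$, deduce that LAQC is at least $Q^s$, and conclude that dephasing kills these correlations only when the channel function $\Lambda(t)$ vanishes.

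Less is known for general states. The recent proof of the complementary-quantum correlation inequality for qubits [11] bounds $Q^s$ from above, but cannot exclude its death. The positivity of the one-sided analogue of $Q^s$ has been related to the correlation rank [12]. For quantum discord, Markovian noise almost never causes a permanent sudden death [13].

We extend the hierarchy and the death criterion of Ref. [10] to general 2-qubit states, and strengthen the criterion to a quantitative bound valid at all times. We also obtain the exact leading term of $Q^s$ near a death, and an optimal lower bound on the complementary correlation in terms of the concurrence. None of the proofs uses the X-state expressions.

Section II defines the measures and derives the results that do not involve noise. Section III describes the channels, and Section IV treats the dynamics and three families of states. Section V summarizes the results and their limits. The two longer derivations are in the Appendices.

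## II. $Q^s$ and LAQC for arbitrary 2-qubit states

We use natural logarithms and write a state in the Fano form $\rho=\frac14\sum_{\mu,\nu=0}^3T_{\mu\nu}\,\sigma_\mu\otimes\sigma_\nu$. Its Bloch vectors are $x_l=T_{l0}$ and $y_l=T_{0l}$, and $T$ denotes the remaining $3\times3$ block. The spin covariance matrix [14] has the singular value decomposition

$$K=T-xy^{\mathsf T}=\sum_{l=1}^3\kappa_l\,a_lb_l^{\mathsf T},\qquad \kappa_1\ge\kappa_2\ge\kappa_3\ge0. \tag{1}$$

Measurements along unit vectors $m$ and $n$ give the outcomes $i,j=\pm1$ with probabilities

$$p_{ij}=\tfrac14\big[(1+i\alpha)(1+j\beta)+ij\,k\big],\qquad \alpha=m\cdot x,\quad \beta=n\cdot y,\quad k=m^{\mathsf T}Kn. \tag{2}$$

Let $I(m,n)$ be the mutual information of this table. We use the same definition for vectors of length less than one.

Two qubit bases are unbiased exactly when their axes are orthogonal. The maximal classical correlation and the correlation in the complement of $(m,n)$ are

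$$C^s=\max_{m,n}I(m,n),\qquad R(m,n)=\max_{m'\perp m,\ n'\perp n}I(m',n'). \tag{3}$$

The measure $Q^s$ is the largest value of $R$ over the pairs that maximize $I$ [4].

As formulated in Ref. [10], LAQC is the value of $R$ at a pair that minimizes $I$. This minimum is always zero, and it is reached on the whole set $m^{\mathsf T}Kn=0$. A rule for choosing among the minimizers is therefore needed. Every rule gives a value between

$$\mathcal L_-=\min_{m^{\mathsf T}Kn=0}R(m,n)\qquad\text{and}\qquad \mathcal L_+=\max_{m^{\mathsf T}Kn=0}R(m,n). \tag{4}$$

The choice $\mathcal L_+$ resolves ties in the same way as $Q^s$.

We need three elementary facts about the table (2). First, at fixed $\alpha$ and $\beta$, both $I$ and $\partial_kI$ vanish at $k=0$. Hence

$$I=\int_0^k(k-w)F(w)\,dw,\qquad F(w)=\frac1{16}\sum_{ij}\frac1{p_{ij}(w)}, \tag{5}$$

where $p_{ij}(w)$ is the table with $k$ replaced by $w$.

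Second, the function $\phi_{ij}=(i-\alpha)j-w$ satisfies $\frac14\sum ij\,\phi_{ij}=1$ and $\sum p_{ij}(w)\phi_{ij}^2=1-\alpha^2-w^2$. The Cauchy–Schwarz inequality gives $F(w)\ge1/(1-w^2)$, and we recover Hall's bound [15],

$$I\ge f(k),\qquad f(k)=\tfrac{1+k}2\ln(1+k)+\tfrac{1-k}2\ln(1-k), \tag{6}$$

with equality when $\alpha=\beta=0$.

Third, mutual information is convex in the channel at fixed input, and $I(0,n)=0$. Thus

$$I(\lambda m,n)\le|\lambda|\,I(m,n)\qquad\text{for }|\lambda|\le1, \tag{7}$$

and likewise in the second argument.

### A. Hierarchy and positivity of the measures

Let $(m_*,n_*)$ maximize $I$. Choose any $m\perp m_*$, and then choose $n$ orthogonal to both $n_*$ and $K^{\mathsf T}m$. The pair $(m,n)$ minimizes $I$, and its complement contains $(m_*,n_*)$. Since $R$ never exceeds $C^s$, *every 2-qubit state satisfies*

$$\mathcal L_+=C^s\ge Q^s. \tag{8}$$

This is the relation found for X states in Ref. [10].

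Next, let $(m,n)$ be any pair, and take a unit vector $n'$ orthogonal to $n$ and to $K^{\mathsf T}m$. Then $Kn'\perp m$ and $|Kn'|\ge\kappa_3$. Choosing $m'$ along $Kn'$ in Eq. (6) gives

$$R(m,n)\ge f(\kappa_3)\qquad\text{for all }m,n. \tag{9}$$

Conversely, $(a_1,b_2)$ minimizes $I$, and in its complement

$$k=\kappa_3\,(m'\cdot a_3)(n'\cdot b_3). \tag{10}$$

Therefore *$\mathcal L_-=0$ if and only if $\det K=0$.*

For maximally mixed marginals we have $I=f(k)$, so $\mathcal L_+$, $Q^s$ and $\mathcal L_-$ equal $f(\kappa_1)$, $f(\kappa_2)$ and $f(\kappa_3)$, respectively. The hierarchy (8) thus depends on how ties are resolved.

For $Q^s$, the optimality of the first pair improves Eq. (9). Define

$$\kappa_A=\min_{|w|=1,\ w\perp x}|K^{\mathsf T}w|,\qquad \kappa_B=\min_{|w|=1,\ w\perp y}|Kw|,\qquad \kappa_*=\max\{\kappa_A,\kappa_B\}\ge\kappa_3. \tag{11}$$

*Every 2-qubit state satisfies*

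$$Q^s\ge f(\kappa_*). \tag{12}$$

To prove this, assume $K\ne0$ and let $(m,n)$ maximize $I$, so that $k\neq0$. Take a unit vector $w$ orthogonal to $m$ and $x$, and rotate $m$ towards $w$. To first order the marginals do not change, and $p_{ij}$ changes at the rate $\frac14ij\,w^{\mathsf T}Kn$.

If all $p_{ij}$ are positive, then $\partial_kI\ne0$ by Eq. (5), and stationarity forces $w^{\mathsf T}Kn=0$. If some $p_{ij}$ vanishes, it is at its minimum, and the same conclusion follows. In both cases $K^{\mathsf T}w\perp n$. Taking $m'=w$ and $n'$ along $K^{\mathsf T}w$ in Eq. (6) gives $Q^s\ge f(\kappa_A)$. Exchanging the qubits proves Eq. (12).

For $w\perp x$ we have $K^{\mathsf T}w=T^{\mathsf T}w$. Hence $\kappa_*=0$ exactly when local rotations can remove every term containing $\sigma_2$ from the Fano form. We call these states *exceptional*. They depend on at most 12 parameters: eight coefficients and two axes. Only exceptional states can have $Q^s=0$.

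### B. Relation to the concurrence

Entanglement forces correlations into the complement of every pair of bases. Define the increasing function

$$\psi(s)=(1-s)\ln(1-s)-(2-s)\ln(1-s/2),\qquad 0\le s\le1. \tag{13}$$

In Appendix A we prove that, *for every 2-qubit state and all axes $m,n$,*

$$R(m,n)\ge\psi(\mathcal C). \tag{14}$$

The bound therefore holds for $Q^s$ and for every version of LAQC. The same argument gives

$$\kappa_3\ge\mathcal C^2,\qquad\text{and}\qquad \kappa_*\ge\mathcal C\quad\text{if }x=0\text{ or }y=0. \tag{15}$$

In particular, exceptional states are separable. The weaker fact that entangled states have $\det K\neq0$ follows from the bound $\mathcal C^4\le|\det K|$ of Milne et al. [16].

Equation (14) is attained at every value of the concurrence. The state

$$\rho_c=c\,|\phi^+\rangle\langle\phi^+|+(1-c)\,|01\rangle\langle01|,\qquad |\phi^+\rangle=\tfrac1{\sqrt2}\big(|00\rangle+|11\rangle\big), \tag{16}$$

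has $\mathcal C=c$, a diagonal $K$, and Bloch vectors along $e_3$. The pair $(e_1,e_2)$ minimizes $I$. In its complement, the table depends only on $m_3'$ and $n_3'$, so Eq. (7) gives $R(e_1,e_2)=I(e_3,e_3)$. The latter table is $(c/2,\,1-c,\,0,\,c/2)$, whose mutual information is $\psi(c)$. Thus $\mathcal L_-(\rho_c)=\psi(c)$.

If one marginal is maximally mixed, Eqs. (12) and (15) give the stronger bound $Q^s\ge f(\mathcal C)$. This bound is also optimal: the maximally nonlocal mixed states considered in Ref. [10] have $x=y=0$, $K=\mathrm{diag}(c,-c,1)$ and $\mathcal C=c$, so $Q^s=f(c)$. Comparing second derivatives gives $f\le2\psi$. For $Q^s$ on general states, Eq. (14) is therefore optimal up to a factor of at most two.

## III. Non-Markovian dephasing channels

Each qubit undergoes the channel with Kraus operators $\sqrt{(1+\Lambda)/2}\,\sigma_0$ and $\sqrt{(1-\Lambda)/2}\,\sigma_3$, where $\Lambda=\Lambda(t)\in[-1,1]$. With $D=\mathrm{diag}(\Lambda,\Lambda,1)$, a general state evolves as

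$$x\to Dx,\qquad y\to Dy,\qquad K\to DKD. \tag{17}$$

The mutual information at time $t$ is then $I(Dm,Dn)$. From here on, quantities without a time argument refer to the initial state.

### A. Random telegraph noise

For coupling $a$ and switching rate $\gamma<2a$, the channel function is [1, 2]

$$\Lambda(t)=e^{-\gamma t}\Big[\cos\omega\gamma t+\frac{\sin\omega\gamma t}{\omega}\Big],\qquad\omega=\sqrt{(2a/\gamma)^2-1}. \tag{18}$$

Its zeros are $t_N=(N\pi-\arctan\omega)/(\omega\gamma)$ for $N\ge1$, and $|\dot\Lambda(t_N)|=2ae^{-\gamma t_N}$. After the $N$th zero, $|\Lambda|$ rises to $e^{-N\pi/\omega}$.

### B. Modified Ornstein–Uhlenbeck noise

For dephasing rate $\Gamma$ and correlation time $1/\gamma$, one has [2]

$$\Lambda(t)=\exp\Big\{-\frac\Gamma2\Big[t+\frac{e^{-\gamma t}-1}\gamma\Big]\Big\}. \tag{19}$$

This function is positive and decreasing. The limit $\gamma\to\infty$ is Markovian dephasing.

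## IV. The measures under non-Markovian dephasing

Let $P_{ij}$ be the populations, that is, the table for the axes $(e_3,e_3)$, and let $g_3$ be their mutual information. Dephasing leaves them unchanged. They are correlated exactly when $K_{33}=4(P_{++}P_{--}-P_{+-}P_{-+})\ne0$.

Suppose first that $\Lambda=0$. If $K_{33}=0$, the evolved state is a product. Otherwise, Eq. (7) gives

$$I(Dm,Dn)\le|m_3n_3|\,g_3, \tag{20}$$

so the only maximizers are $(\pm e_3,\pm e_3)$, and their complement is uncorrelated. In both cases $Q^s(t)=0$.

Now suppose that $\Lambda\ne0$. A unit vector $w\perp Dx$ satisfies $Dw\perp x$, and so

$$|DK^{\mathsf T}Dw|\ge|\Lambda|\,\kappa_A|Dw|\ge\Lambda^2\kappa_A .$$

The same holds for the other qubit. By Eqs. (12) and (15), *every initial state satisfies, at all times,*

$$Q^s(t)\ge f\big(\Lambda^2\kappa_*\big)\ge f\big(\Lambda^2\mathcal C^2\big). \tag{21}$$

Consequently, *for every non-exceptional initial state, and in particular for every entangled one,*

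$$Q^s(t)=0\iff\Lambda(t)=0. \tag{22}$$

The concurrence in Eq. (21) is the initial one, so the bound remains positive after entanglement has died.

For LAQC, Section II A gives criteria with no exceptions:

$$\mathcal L_-(t)=0\iff\Lambda(t)\det K=0,\qquad\qquad \mathcal L_+(t)=0\iff DKD=0. \tag{23}$$

Moreover, $\mathcal L_+(t)=C^s(t)\ge g_3$ at all times. Reference [10] attributes to LAQC both the value $C^s$ and a death at $\Lambda=0$. For correlated populations, the first property belongs to $\mathcal L_+$ and the second to $\mathcal L_-$.

We can also evaluate the measures near a death. If all populations are positive, let $P^A_i$ and $P^B_j$ be their marginals, put $\ell_{ij}=\ln[P_{ij}/(P^A_iP^B_j)]$, and define

$$G=\frac14\sum_{ij}i\,\ell_{ij}\,(x+jTe_3),\qquad H=\frac14\sum_{ij}j\,\ell_{ij}\,(y+iT^{\mathsf T}e_3), \tag{24}$$

$$u=(G_1,G_2)/G_3,\qquad v=(H_1,H_2)/H_3 . \tag{25}$$

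If some population vanishes, put $u=v=0$. We then form two $2\times2$ matrices, with $q,r\in\{1,2\}$:

$$S_{qr}=K_{qr}-u_qK_{3r}-v_rK_{q3}+u_qv_rK_{33},\qquad S^0_{qr}=K_{qr}-\frac{K_{q3}K_{3r}}{K_{33}}. \tag{26}$$

In Appendix B we prove that, *for every 2-qubit state with $K_{33}\neq0$, as $\Lambda\to0$,*

$$Q^s(t)=\tfrac12\|S\|^2\Lambda^4+o(\Lambda^4), \tag{27}$$

$$\mathcal L_-(t)=\tfrac12\,s_{\min}(S^0)^2\,\Lambda^4+o(\Lambda^4). \tag{28}$$

Here $\|\cdot\|$ and $s_{\min}$ denote the largest and smallest singular values. If all populations are positive, the remainder in Eq. (27) is $O(\Lambda^6)$. Comparison with Eq. (21) shows that $\|S\|\ge\kappa_*$.

For real X states, $u=v=0$ and $\|S\|=\max\{|T_{11}|,|T_{22}|\}$, in agreement with Ref. [10]. For other states, the optimal axes tilt away from $e_3$ by $\Lambda u$ and $\Lambda v$. This tilt affects $Q^s$ already at leading order.

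Under RTN, Eq. (27) gives the shape of the $N$th death,

$$Q^s(t)=8a^4\|S\|^2e^{-4\gamma t_N}(t-t_N)^4+o\big((t-t_N)^4\big). \tag{29}$$

By Eq. (21), the following revival reaches at least $f(e^{-2N\pi/\omega}\kappa_*)$. Under MOUN, a non-exceptional state keeps $Q^s>0$ at all finite times. If $K_{33}\ne0$, then $e^{2\Gamma t}Q^s(t)\to\frac12\|S\|^2e^{2\Gamma/\gamma}$ as $t\to\infty$.

The three families below check these results and show why the hypotheses are needed.

### A. Rotated Werner states

Take a Werner state with singlet weight $z>0$, and rotate one qubit by an angle $\vartheta\in[0,\pi/2]$ about $e_2$. Then $x=y=0$, and $-K/z$ is a rotation matrix. The singular values of $DKD$ are $z\Lambda^2$ and

$$k_\pm=\frac z2\Big[\sqrt{(1-\Lambda^2)^2\cos^2\vartheta+4\Lambda^2}\pm(1-\Lambda^2)\cos\vartheta\Big]. \tag{30}$$

Since $k_+k_-=z^2\Lambda^2$ and $k_+\le z$, the middle one is $k_-$. Thus $Q^s(t)=f(k_-)$.

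For $\vartheta<\pi/2$, this behaves as $z^2\Lambda^4/(2\cos^2\vartheta)$. Equation (27) gives the same result, because here $S=S^0$ and $\|S\|=z/\cos\vartheta$. For $\vartheta=\pi/2$ we have $K_{33}=0$ and $Q^s(t)=f(z\Lambda)$, which is quadratic in $\Lambda$. The hypothesis $K_{33}\ne0$ is therefore needed for the quartic law.

### B. States with a real density matrix

Real density matrices form a nine-parameter family that contains the five-parameter real X states. For them $x_2=y_2=0$, and the only entry of $K$ with an index 2 is $K_{22}=T_{22}$. It follows that $S=\mathrm{diag}(S_{11},T_{22})$.

Assume that the populations are positive and correlated, and that $|T_{22}|>|S_{11}|$. These conditions define a nonempty open subset of the family. In Appendix B we show that *each such state has a $\Lambda_0>0$ for which*

$$Q^s(t)=f\big(\Lambda^2T_{22}\big)\qquad\text{whenever }|\Lambda(t)|<\Lambda_0. \tag{31}$$

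This expression is exact throughout an interval around each death and at all late times.

### C. A separable state with Markovian death and revival

Equation (22) can fail for an exceptional state, even if $Q^s>0$ initially. Consider $\rho_\lambda$ with

$$x=y=\tfrac12(\lambda,0,1),\qquad K=\epsilon K_0,\qquad K_0=\begin{pmatrix}3\lambda^2&0&-\lambda\\0&0&0\\-\lambda&0&0\end{pmatrix}. \tag{32}$$

For $\lambda$ near 1 and small $\epsilon$, this is a small perturbation of a full-rank product state, and hence a state. Dephasing maps $\rho_\lambda$ to $\rho_{\Lambda\lambda}$.

By Eq. (5), the function $2I/\epsilon^2$ extends smoothly to $\epsilon=0$, where it equals

$$\frac{(m^{\mathsf T}K_0n)^2}{(m^{\mathsf T}Vm)(n^{\mathsf T}Vn)},\qquad V=\mathbb 1-xx^{\mathsf T}.$$

At $\lambda=1$, the eigenvalues of $V^{-1}K_0$ are $4$, $-1/2$ and $0$, and the first has eigenvector $e_1$. The maximum at $m=n=e_1$ is therefore nondegenerate and unique up to signs. By compactness and the implicit function theorem, the maximizer remains unique and depends smoothly on $(\epsilon,\lambda)$ near $(0,1)$.

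The symmetries $m\leftrightarrow n$ and $e_2\to-e_2$ force $m=n\propto(1,0,w)$, with $w=w(\epsilon,\lambda)$ small. In the complement, the only possibly nonzero entry of $K$ is proportional to $\epsilon\lambda w(2+3\lambda w)$. For $\epsilon\neq0$, we thus have $Q^s=0$ exactly when $w=0$.

At $\epsilon=0$, the condition $K_0m\parallel Vm$ reads

$$3w^2-9\lambda w+4(\lambda^2-1)=0 ,$$

so $\partial w/\partial\lambda=8/9$ at $\lambda=1$. For every sufficiently small $\epsilon\ne0$, the function $w$ therefore has a simple zero at some $\lambda_\epsilon$ near 1.

Start with $\lambda$ slightly above $\lambda_\epsilon$, and apply MOUN or Markovian dephasing. Then $Q^s$ is initially positive, vanishes at a finite time with $\Lambda\ne0$, and revives. Outside X states, a death and revival of $Q^s$ does not by itself demonstrate memory in the environment.

### D. General remarks

The lower bounds are not specific to dephasing. Let two local channels act on Bloch vectors with linear parts $M_A$ and $M_B$. Then $K\to M_AKM_B^{\mathsf T}$, and Eqs. (9) and (15) give

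$$Q^s(t),\ \mathcal L_\pm(t)\ \ge\ f\big(s_{\min}(M_A)\,s_{\min}(M_B)\,\kappa_3\big),\qquad\kappa_3\ge\mathcal C^2. \tag{33}$$

If $\det K\ne0$, these measures can die only when one of the local maps ceases to be invertible.

Equation (22) also extends to two systems of dimension $d$, each subject to a channel $\varrho\mapsto\Lambda\varrho+(1-\Lambda)\,\mathrm{diag}\,\varrho$. We use a rank argument of the kind introduced for discord in Refs. [17, 18]. Consider the bilinear form

$$\mathcal K(A,B)=\mathrm{Tr}\big[(\rho-\rho_A\otimes\rho_B)\,A\otimes B\big]$$

on Hermitian matrices. *If $\mathcal K$ has rank greater than $2d-2$ and the $d\times d$ matrix of populations is invertible, then Eq. (22) holds.* A maximally entangled state $d^{-1/2}\sum_l|ll\rangle$ satisfies both conditions. They can therefore fail only on a proper algebraic subset, which has measure zero.

To prove the claim, fix any pair of local bases. Every vector whose components have equal moduli in a given basis belongs to a basis unbiased to it, obtained by multiplying by Fourier phases. The projectors onto these vectors span the Hermitian matrices with constant diagonal, a subspace of codimension $d-1$. If all complementary measurements were uncorrelated, $\mathcal K$ would vanish on the product of two such subspaces, and its rank would be at most $2d-2$. For $\Lambda\ne0$ the local maps are invertible and preserve the rank, so $Q^s(t)>0$.

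For $\Lambda=0$, a local measurement passes the populations through a doubly stochastic matrix. Equality in the data-processing inequality requires that inputs sharing an output induce the same conditional distribution on the other side. Since the population matrix is invertible, only permutations do so. The computational bases are thus the only maximizers. Bases unbiased to them give uniform independent outcomes, so $Q^s(t)=0$.

## V. Summary and conclusions

We extended the analysis of Ref. [10] from X states to general 2-qubit states. The hierarchy holds for all of them in the form $\mathcal L_+=C^s\ge Q^s$. The correlation in the complement of any pair of local bases is at least $\psi(\mathcal C)$, and this function is optimal.

Under dephasing, $Q^s$ obeys the bound (21) at all times. It dies exactly at the zeros of $\Lambda$, unless the initial state belongs to an explicit separable set of measure zero. For correlated populations, its leading behavior near a death is given by Eq. (27). On an open set of real states, the closed form (31) is exact for small $|\Lambda|$. The death criterion also holds for almost all states of two qudits.

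We have not obtained a closed form for $Q^s$ that covers every state at every time. We have also not classified the zeros of $Q^s$ within the exceptional set, where Section IV C shows that Eq. (22) can fail. The best lower bound on $Q^s$ at fixed concurrence lies between $\psi(\mathcal C)$ and $f(\mathcal C)$, and we have determined it only when one marginal is maximally mixed.

## Appendix A: Deriving the concurrence bound

For a table $p$, define

$$s_\pm=2\big(\sqrt{p_{++}p_{--}}\pm\sqrt{p_{+-}p_{-+}}\big).$$

We first show that $I\ge\psi(|s_-|)$. We then show that every complement contains tables with $|s_-|$ at least as large as any number below $\mathcal C$.

### 1. The classical inequality

Take a table that minimizes the continuous function $I-\psi(|s_-|)$ over the simplex. After relabeling outcomes, $s=s_-\ge0$. If $s=0$, the minimum is nonnegative. If $s=1$, then $p_{++}=p_{--}=1/2$ and $I=\psi(1)=\ln2$.

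Suppose that $0<s<1$. Then $p_{++}$ and $p_{--}$ are positive, and the function is smooth on the open face of the simplex that contains the minimizer. There is a Lagrange multiplier $\mu$ such that every nonzero entry satisfies

$$\ln\frac{p_{ij}}{p^A_ip^B_j}=\mu+\nu\,\frac{\partial s}{\partial p_{ij}},\qquad \nu=\psi'(s)=\ln\frac{1-s/2}{1-s}. \tag{A1}$$

Since $s$ is homogeneous of degree one, multiplying by $p_{ij}$ and summing gives $I=\mu+\nu s$.

Put $\Delta=p_{++}p_{--}-p_{+-}p_{-+}$ and $h=\Delta/\sqrt{p_{++}p_{--}}$. Then $h\ge s/2$, and $p^A_ip^B_i=p_{ii}-\Delta$. The two diagonal cases of Eq. (A1) say that

$$-\ln(1-h\tau)=\mu+\nu\tau\qquad\text{at }\tau=(p_{--}/p_{++})^{\pm1/2}.$$

The left side is convex in $\tau$, and $\tau=1$ lies between these two points. Hence

$$\mu+\nu\ge-\ln(1-h)\ge-\ln(1-s/2).$$

It follows that $I\ge-\ln(1-s/2)-(1-s)\nu=\psi(s)$ at the minimizer. Every table therefore satisfies

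$$I\ge\psi(|s_-|). \tag{A2}$$

### 2. Finding the complementary bases

It suffices to treat entangled states of full rank. The general case follows by mixing with the maximally mixed state and using continuity.

Let $\Theta=(T_{\mu\nu})$ be the full $4\times4$ Fano matrix. We use the normal form of Verstraete, Dehaene and De Moor [19, Theorems 3 and 4]. For a full-rank state,

$$\Theta=L_1\,\mathrm{diag}(\theta_0,\theta_1,\theta_2,\theta_3)\,L_2^{\mathsf T},\qquad\theta_0\ge\theta_1\ge\theta_2\ge|\theta_3|,$$

where $L_1$ and $L_2$ are proper orthochronous Lorentz matrices. The concurrence is $\mathcal C=\max\{0,(-\theta_0+\theta_1+\theta_2-\theta_3)/2\}$. The diagonal matrix describes an unnormalized Bell-diagonal state, whose positivity gives $\theta_0\ge\theta_1+\theta_2+\theta_3$. Consequently, $\mathcal C\le|\theta_3|$.

Write $\langle\xi,\xi\rangle=\xi_0^2-|\vec\xi\,|^2$. For future-directed vectors with $\langle\xi,\xi\rangle=\langle\zeta,\zeta\rangle=1$, the normal form and the inequality $\xi_0\zeta_0-|\vec\xi\,||\vec\zeta\,|\ge1$ give, as in Ref. [19],

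$$\xi^{\mathsf T}\Theta\zeta\ge\theta_0. \tag{A3}$$

Fix $0<z<\mathcal C$, and consider the quadratic form on $\mathbb R^4\oplus\mathbb R^4$

$$\mathcal B(\xi,\zeta)=z\langle\xi,\xi\rangle+z\langle\zeta,\zeta\rangle+2\,\xi^{\mathsf T}\Theta\zeta. \tag{A4}$$

In the normal frame, it splits into four $2\times2$ blocks with determinants $z^2-\theta_\mu^2<0$. It therefore has four positive eigenvalues. Its restriction to any subspace of codimension two has at least two.

Apply this to the subspace $W$ defined by $\vec\xi\perp m$ and $\vec\zeta\perp n$. On the plane $W_0$ where $\vec\xi=\vec\zeta=0$, the form has eigenvalues $z\pm1$. It is nondegenerate there, with exactly one positive eigenvalue. The $\mathcal B$-orthogonal complement of $W_0$ in $W$ thus contains a vector on which $\mathcal B$ is positive.

Choose unit vectors $m'\perp m$ and $n'\perp n$ along the spatial parts of that vector, arbitrarily if a part vanishes. Then $\mathcal B$ has at least two positive eigenvalues on the four-dimensional space

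$$\xi=\tfrac12\sum_{i=\pm1}\xi_i\,(1,im'),\qquad\zeta=\tfrac12\sum_{j=\pm1}\zeta_j\,(1,jn').$$

On this space, $\langle\xi,\xi\rangle=\xi_+\xi_-$, $\langle\zeta,\zeta\rangle=\zeta_+\zeta_-$ and $\xi^{\mathsf T}\Theta\zeta=\sum p_{ij}\xi_i\zeta_j$. Here $p$ is the table for $(m',n')$, whose entries are positive because the state has full rank.

Substitute $\xi_\pm=A^{\pm1}(\xi'\pm\xi'')$ and $\zeta_\pm=B^{\pm1}(\zeta'\pm\zeta'')$, where $A,B>0$ satisfy $AB=\sqrt{p_{--}/p_{++}}$ and $A/B=\sqrt{p_{-+}/p_{+-}}$. In the variables $(\xi',\zeta')$ and $(\xi'',\zeta'')$, the form becomes

$$\begin{pmatrix}z&s_+\\s_+&z\end{pmatrix}\oplus\begin{pmatrix}-z&s_-\\s_-&-z\end{pmatrix}. \tag{A5}$$

Setting $\xi'=\zeta'=1$ and $\xi''=\zeta''=0$ in Eq. (A3) gives $s_+\ge\theta_0>z$. The first block therefore has only one positive eigenvalue. The second block must supply another, so $|s_-|>z$. By Eq. (A2), $R(m,n)\ge\psi(z)$, and letting $z\to\mathcal C$ proves Eq. (14).

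The same table has $|k|=s_+|s_-|>z^2$. For $(m,n)=(a_1,b_2)$, Eq. (10) then gives $\kappa_3\ge\mathcal C^2$.

Finally, suppose that $x=0$, and let $w\perp y$ be a unit vector. Restrict $\mathcal B$ to the subspace $\vec\zeta=\tau w$, $\tau\in\mathbb R$, which has codimension two. There $W_0$ decouples from the spatial variables. The remaining form, $-z(|\vec\xi\,|^2+\tau^2)+2\tau\,\vec\xi\cdot Kw$, must have a positive eigenvalue, so $|Kw|>z$. This proves $\kappa_B\ge\mathcal C$. The case $y=0$ is symmetric, which completes the proof of Eq. (15).

## Appendix B: Determining the measures near $\Lambda=0$

Throughout, $K_{33}\ne0$, so $g_3>0$ and $|x_3|,|y_3|<1$. The subscript $\perp$ denotes the first two components of a vector.

### 1. The optimal axes

The function $I(Dm,Dn)$ converges uniformly as $\Lambda\to0$. By Eq. (20), all its maximizers converge to $(e_3,e_3)$ once their signs are fixed. For $\Lambda\neq0$, write a maximizer as

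$$m_\perp=\Lambda\,m_3\,\tilde u,\qquad n_\perp=\Lambda\,n_3\,\tilde v. \tag{B1}$$

We show that $\tilde u\to u$ and $\tilde v\to v$, uniformly over the maximizers.

Suppose first that all populations are positive. Then $I$ is smooth near $(e_3,e_3)$ in $\mathbb R^6$, and its gradient at that point is $(G,H)$. Equation (7) gives $G_3,H_3\ge g_3>0$. Stationarity on the unit spheres reads

$$m\parallel D\,(\nabla_mI)(Dm,Dn),\qquad n\parallel D\,(\nabla_nI)(Dm,Dn). \tag{B2}$$

Thus $\tilde u$ and $\tilde v$ are the ratios in Eq. (25), with the gradient evaluated at $(Dm,Dn)$. They are bounded, so $Dm$ and $Dn$ equal $e_3+O(\Lambda^2)$. It follows that $\tilde u=u+O(\Lambda^2)$ and $\tilde v=v+O(\Lambda^2)$.

Suppose instead that a population vanishes, say $P_{+-}=0$. The other cases differ only by labels. Then $P_{++},P_{--}>0$. Put $\delta=|m_\perp|+|n_\perp|$, which tends to zero. Every probability differs from the corresponding population by $O(|\Lambda|\delta+\delta^2)$.

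In the initial state, $p_{+-}$ has a minimum at $(e_3,e_3)$, so its terms linear in the transverse components vanish. In the evolved state, therefore,

$$p_{+-}=\tfrac14\big(P_{--}|m_\perp|^2+P_{++}|n_\perp|^2\big)+O(\Lambda^2\delta^2+\delta^3).$$

This lies between two positive multiples of $\delta^2$. Its contribution $p_{+-}\ln p_{+-}$ to the mutual information is at most $-c\,\delta^2\ln(1/\delta)$, for some $c>0$. A second vanishing population contributes a nonpositive term, and all other terms are smooth. Since the maximum is at least $g_3$,

$$0\le O(|\Lambda|\delta+\delta^2)-c\,\delta^2\ln(1/\delta).$$

Hence $\delta=o(\Lambda)$, and $\tilde u,\tilde v\to0$ as required.

### 2. The measure $Q^s$

By Eq. (B1), a unit vector $m'\perp m$ satisfies

$$Dm'=\Lambda\,(m'_\perp,\,-\tilde u\cdot m'_\perp),\qquad|m'_\perp|=1+O(\Lambda^2),$$

and $m'_\perp$ can point in any direction. The same holds for $n'$. The evolved table in the complement thus has

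$$\alpha,\beta=O(\Lambda),\qquad k=\Lambda^2\,m_\perp'^{\mathsf T}\tilde S\,n'_\perp, \tag{B3}$$

where $\tilde S$ is the matrix $S$ with $\tilde u,\tilde v$ in place of $u,v$.

Near the uniform table, the function $F$ in Eq. (5) is smooth and even under $(\alpha,\beta)\to(-\alpha,-\beta)$. Therefore

$$I=f(k)\big[1+O(\alpha^2+\beta^2)\big]. \tag{B4}$$

Since $f(k)=k^2/2+O(k^4)$, the maximum over the complement is $\frac12\|\tilde S\|^2\Lambda^4+O(\Lambda^6)$. The estimates for $\tilde u$ and $\tilde v$ now give Eq. (27) and the stated remainder.

For the real states of Section IV B, the second component of $(\nabla_mI)(Dm,Dn)$ is a bounded multiple of $\Lambda T_{22}n_2$. Equation (B2) gives $m_2=O(\Lambda^2|n_2|)$, and likewise $n_2=O(\Lambda^2|m_2|)$. Both components vanish for small $\Lambda$, so $\tilde S=\mathrm{diag}(\tilde S_{11},T_{22})$.

Put $\eta=2-m_2'^2-n_2'^2$. Then $|m_2'n_2'|\le1-\eta/2$ and $|m_1'n_1'|\le\eta/2$. Because $\tilde S_{11}\to S_{11}$ and $|S_{11}|<|T_{22}|$, there is a $c>0$ such that

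$$|k|\le\Lambda^2|T_{22}|(1-c\eta)$$

for small $\Lambda$. Also $\alpha^2+\beta^2=O(\Lambda^2\eta)$, since $x_2=y_2=0$. Equation (B4) and the convexity of $f$ yield

$$I\le f(\Lambda^2T_{22})\,(1-c\eta)\big[1+O(\Lambda^2\eta)\big]\le f(\Lambda^2T_{22})$$

for sufficiently small $\Lambda$. Equality holds at $m'=n'=e_2$, which proves Eq. (31).

### 3. The measure $\mathcal L_-$

If $\det K=0$, then $\det S^0=0$, and Eq. (28) follows from Eq. (23). Otherwise, block inversion gives $\Lambda^2(DKD)^{-1}\to(S^0)^{-1}\oplus0$. Hence

$$\kappa_3(t)=\Lambda^2s_{\min}(S^0)\,[1+o(1)],$$

and Eq. (9) gives the lower bound in Eq. (28).

For the upper bound, use the minimizing pair $(a_1,b_2)$ formed from the singular vectors of $DKD$. Both $a_1$ and $b_1$ tend to $\pm e_3$. In the complement, write $n'=c_1b_1+c_3b_3$. Then $\alpha=o(1)$ and $\beta^2=y_3^2c_1^2+o(1)$, while Eq. (10) gives $|k|\le\kappa_3(t)|c_3|$. Since $F(0)=1/[(1-\alpha^2)(1-\beta^2)]$, Eq. (5) yields

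$$I\le\frac{\kappa_3(t)^2\,c_3^2}{2(1-y_3^2c_1^2)}\,[1+o(1)]\le\tfrac12\kappa_3(t)^2\,[1+o(1)],$$

uniformly over the complement. This completes the proof of Eq. (28).
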